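\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,a4wide}
\newtheorem{thm}{Theorem}[section]
\newtheorem{la}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Number}[thm]{\!\!}
\newenvironment{numba}{\begin{Number}\rm}{\end{Number}}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hspace*{\fill}$\Box$\medskip\par}
\newcommand{\K}{{\mathbb K}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\bO}{{\mathbb O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\T}{\widehat{T}}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\id}{id}

\begin{document}
\begin{center}
{\Large\bf Diffeomorphism groups over local fields\\[1mm]
via difference quotients}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
We give a short proof of Gl\"{o}ckner's theorem that the diffeomorphism
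group of a paracompact, finite-dimensional smooth manifold over a local
field is a Lie group, modeled on the space of compactly supported vector
fields. If scalars are regarded as constant functions, then the difference
quotients of composition and inversion can be expressed through composition
and inversion. Both operations are therefore smooth as soon as they are
continuous. No exponential law and no inverse function theorem with
infinite-dimensional parameters is needed. An appendix treats weak direct
products, mapping groups and test function groups in the same manner.
\end{abstract}
{\small {\bf Classification:} 22E65, 58D05 (main); 22E67, 26E30, 46S10}

\begin{center}
{\large\bf Introduction}
\end{center}
Diffeomorphism groups are among the basic examples of infinite-dimensional
Lie groups. Using the differential calculus of Bertram, Gl\"{o}ckner and
Neeb~\cite{BGN}, Gl\"{o}ckner~\cite{Glo} carried the classical
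constructions of such Lie groups over to topological fields. His paper
culminates in the Lie group structure on the group $\Diff(M)$ of smooth
diffeomorphisms of a manifold over a local field~$\K$. Our purpose is to
give a simple proof of that result.

Let $\bO$ be the valuation ring of~$\K$. A {\em ball\/} in a
$d$-dimensional manifold is an open subset~$B$ diffeomorphic to~$\bO^d$.
Then $\Diff(B)\cong\Diff(\bO^d)$ is a Lie group, as an open subset of
$C^\infty(\bO^d,\K^d)$. The {\em weak direct product\/} $\prod^*_{i\in I}G_i$
of Lie groups consists of the families with almost all entries equal
to~$1$. Its Lie group structure is the one for which a direct sum of charts
around the identity elements is a chart. We shall construct these
structures along the way.\\[3mm]
{\bf Main Theorem} (\cite[Thm.\,13.12]{Glo}).
{\em Let $\K$ be a local field of any characteristic and $M$ a paracompact
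smooth $\K$-manifold of finite dimension. The group $\Diff(M)$ has exactly
one Lie group structure, modeled on $C^\infty_c(M,TM)$, with the following
property: whenever $M$ is the disjoint union of balls $B_i$, $i\in I$, the
Lie group $\prod^*_{i\in I}\Diff(B_i)$ is an open subgroup and open
submanifold of $\Diff(M)$.}

\begin{center}
{\bf I. The known proof}
\end{center}
In \cite{Glo}, smoothness of composition is proved by a nested induction
over two orders of differentiability, with auxiliary parameter sets and
repeated localization \cite[La.\,11.4]{Glo}. Smoothness of inversion rests
on three further results: smoothness of evaluation
\cite[Prop.\,11.1]{Glo}, an exponential law \cite[La.\,12.1]{Glo}, and an
inverse function theorem with parameters in a Fr\'{e}chet space, imported
from~\cite{IMP}. The later accounts known to us, \cite[\S4]{SUR} and the
introduction of \cite{FIX}, describe the same strategy. For groups of
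diffeomorphisms in other differentiability classes, see \cite{Lud}
and~\cite{Lu}.

\begin{center}
{\bf II. The present proof}
\end{center}
The difference quotients of composition $\Gamma$ and inversion $\iota$ are
\begin{align*}
\Gamma^{[1]}((f,g),(f_1,g_1),t)
 &= f^{[1]}\circ(g,g_1,t)+f_1\circ(g+tg_1),\\
\iota^{[1]}(\gamma,\eta,t)
 &= (\gamma^{-1})^{[1]}\circ\big(\id,\,-\eta\circ(\gamma+t\eta)^{-1},\,t\big).
\end{align*}
The first formula occurs in \cite[La.\,11.4]{Glo}, where $t$ is a parameter
of the outer function. We read $t$ as a {\em constant component of the
inner function}. Both right-hand sides are then built from ordinary
compositions and inversions, so that each formula improves $C^k$ to
$C^{k+1}$. Only continuity remains to be shown. For composition, it follows
from the chain rule. For inversion, it follows from the openness of the
diffeomorphism group, applied in higher dimensions. Openness, in turn,
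comes from the contraction principle in~$\K^d$.

\begin{center}
{\bf Sources and guidance for the reader}
\end{center}
Our model is the proof that a continuous inverse algebra has smooth
inversion \cite[Prop.\,2.2]{Glo}. A similar passage from continuity to
smoothness is familiar for real diffeomorphism groups (cf.\ \cite{Mic}).
Lemma~\ref{fix} is a special case of \cite[Thm.\,4.7]{FIX}, and we claim no
novelty for it or its proof. Lemma~\ref{sum} and the compactness argument
behind it come from \cite[Prop.\,6.10]{Glo}. The use of weak direct products
and refinements in Section~\ref{secM} follows \cite[\S13]{Glo}. We shorten
it by replacing balls with compact open chart domains, which are stable
under intersections.

Sections~\ref{secprel}--\ref{secM} contain the whole proof, including
these lemmas. We quote only the rules of calculus listed in
{\bf\ref{calc}} and standard general topology. The appendix is not needed
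for the Main Theorem. It recovers the weak direct products, mapping groups
and test function groups of~\cite{Glo}. We do not discuss the other results
of that paper, such as the groups of $C^r$-diffeomorphisms and the coarser
Lie group structure in \cite[\S14]{Glo}.

\section{Difference quotients and function spaces}\label{secprel}
Until the appendix, $\K$ is a non-discrete, totally disconnected, locally
compact field, with an ultrametric absolute value defining its topology.
We give $\K^n$ the maximum norm. All topological spaces are Hausdorff.

\begin{numba}\label{calc}
Let $E$ and $F$ be topological $\K$-vector spaces and $U\subseteq E$ be
open. Put
\[
U^{[1]}:=\{(x,y,t)\in U\times E\times\K\colon x+ty\in U\}.
\]
A map $f\colon U\to F$ is $C^0$ if it is continuous. It is $C^{k+1}$ if it
is continuous and its difference quotient $\frac1t(f(x+ty)-f(x))$ extends
from $t\neq0$ to a (necessarily unique) $C^k$-map
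$f^{[1]}\colon U^{[1]}\to F$. It is {\em smooth\/} if it is $C^k$ for
all~$k$. Iteration yields maps $f^{[k]}\colon U^{[k]}\to F$, where
$f^{[0]}:=f$.

Continuous affine and bilinear maps are smooth, and a map into a finite
product is $C^k$ if its components are. Being $C^k$ is a local property
\cite[La.\,4.9]{BGN} and is preserved by composition
\cite[Props.\,3.1, 4.5]{BGN}. If a $C^1$-map $f$ takes $U$ into an open
set~$W$, then
\[
\T f(x,y,t):=(f(x),f^{[1]}(x,y,t),t)
\]
takes $U^{[1]}$ into $W^{[1]}$. The chain rule of \cite{BGN} says that
\begin{equation}\label{chain}
\T(f\circ g)=\T f\circ\T g,\qquad \T\id=\id.
\end{equation}
\end{numba}

\begin{numba}\label{top}
For open $U\subseteq\K^n$, the topology of $C^\infty(U,\K^m)$ is defined by
the seminorms $\|f^{[k]}\|_L:=\sup_{z\in L}\|f^{[k]}(z)\|$, where $k\in\N_0$
and $L\subseteq U^{[k]}$ is compact. By this definition, the following
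linear maps are continuous: restriction to an open subset, the map
$f\mapsto f^{[1]}\in C^\infty(U^{[1]},\K^m)$, and the inclusion of $\K^m$ as
the constant functions. Also,
$C^\infty(U,\K^m\times\K^l)=C^\infty(U,\K^m)\times C^\infty(U,\K^l)$.
For open $W\subseteq\K^m$, we give the set $C^\infty(U,W)$ of $W$-valued
maps the induced topology. It is open in $C^\infty(U,\K^m)$ if $U$ is
compact.
\end{numba}

\begin{la}\label{cts}
Let $U$ and $W$ be open subsets of finite-dimensional $\K$-vector spaces.
\begin{itemize}
\item[\rm(a)] A net $(f_\alpha)$ converges to $f$ in $C^\infty(U,\K^m)$ if
and only if $\T^kf_\alpha\to\T^kf$ uniformly on compact sets, for each~$k$.
In particular, $f\mapsto\T^kf$ is continuous for the $C^\infty$-topologies.
\item[\rm(b)] Composition
$C^\infty(W,\K^m)\times C^\infty(U,W)\to C^\infty(U,\K^m)$ is continuous.
\item[\rm(c)] If $U$ is a finite disjoint union of non-empty open
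sets~$U_j$, then restriction is an isomorphism
$C^\infty(U,\K^m)\to\prod_jC^\infty(U_j,\K^m)$ of topological vector spaces.
\end{itemize}
\end{la}
\begin{proof}
(a) By induction and the chain rule, each component of $\T^kf$ either is
independent of~$f$ or has the form $f^{[j]}\circ\lambda$, where $j\leq k$
and $\lambda\colon U^{[k]}\to U^{[j]}$ is a smooth map independent of~$f$.
One of the components is $f^{[k]}$.

(b) By (\ref{chain}), $\T^k(f\circ g)=\T^kf\circ\T^kg$. Composition
$C(Y,Z)\times C(X,Y)\to C(X,Z)$ is continuous for the compact-open
topologies if $Y$ is locally compact \cite[Thm.\,3.4.2]{Eng}. Apply this
with $Y=W^{[k]}$ and use~(a).

(c) Let $\chi_j$ be the characteristic function of~$U_j$, and let
$\rho_j\colon U\to U_j$ be the identity on $U_j$ and constant elsewhere.
Both maps are smooth. The inverse of the restriction map is
$(f_j)\mapsto\sum_j\mu\circ(\chi_j,f_j\circ\rho_j)$, where $\mu$ is scalar
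multiplication in~$\K^m$. It is continuous by~(b).
\end{proof}

\section{Smoothness of composition}
\begin{prop}\label{comp}
Let $C\subseteq\K^d$ be compact and open, and $W\subseteq\K^n$ be open.
Then the following map is smooth:
\[
\Gamma_W\colon C^\infty(W,\K^m)\times C^\infty(C,W)\to C^\infty(C,\K^m),
\qquad(f,g)\mapsto f\circ g.
\]
\end{prop}
\begin{proof}
We show by induction on $k$ that $\Gamma_W$ is $C^k$ for all $n$ and~$W$.
The case $k=0$ is Lemma~\ref{cts}\,(b). Suppose that $g$ and $g+tg_1$ lie in
$C^\infty(C,W)$. Then the function
\[
(g,g_1,t)\colon\; x\mapsto(g(x),g_1(x),t)
\]
lies in $C^\infty(C,W^{[1]})$, and it is a continuous linear function of the
triple $g,g_1,t$. For $t\neq0$,
\[
\tfrac1t\big((f+tf_1)\circ(g+tg_1)-f\circ g\big)
=\Gamma_{W^{[1]}}\big(f^{[1]},(g,g_1,t)\big)+\Gamma_W(f_1,g+tg_1).
\]
The right-hand side is defined for $t=0$ as well, and is $C^k$ by the
induction hypothesis. Hence $\Gamma_W$ is $C^{k+1}$.
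\end{proof}

\section{The diffeomorphism group of a compact open set}
We begin with the contraction principle, in the form which underlies the
finite-dimensional inverse function theorem.

\begin{la}\label{fix}
Let $f\colon\K^n\times\K^d\to\K^d$ be a smooth map such that
$\|f(p,x)-f(p,y)\|\leq\frac12\|x-y\|$ for all $p,x,y$. Then the unique fixed
point $\phi_f(p)$ of $f(p,\cdot)$ is a smooth function of~$p$.
\end{la}
\begin{proof}
The map $\phi_f$ is continuous, since the triangle inequality gives
\[
\|\phi_f(p')-\phi_f(p)\|\leq2\,\|f(p',\phi_f(p))-f(p,\phi_f(p))\|.
\]
The smooth map $g((p,x,q,t),w):=f^{[1]}((p,x),(q,w),t)$ again satisfies the
hypothesis of the lemma. For $t\neq0$ this is clear from its value
$\frac1t(f(p+tq,x+tw)-f(p,x))$, and for $t=0$ it follows by continuity. If
$t\neq 0$, $x=\phi_f(p)$ and $x+tw=\phi_f(p+tq)$, then this value is~$w$.
Thus
\[
\tfrac1t\big(\phi_f(p+tq)-\phi_f(p)\big)=\phi_g(p,\phi_f(p),q,t).
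\]
Consequently, if the maps $\phi_f$ are $C^k$ for all $n$ and $f$, then they
are all $C^{k+1}$.
\end{proof}

\begin{prop}\label{cell}
Let $d\geq1$ and $C\subseteq\K^d$ be non-empty, compact and open. Then
$\Diff(C)$ is open in $C^\infty(C,\K^d)$, and it is a Lie group when
regarded as an open submanifold.
\end{prop}
\begin{proof}
We show that $\Diff(C)$ is open, that the inversion map $\iota$ is
continuous, and that $\iota$ is smooth. Multiplication is then smooth by
Proposition~\ref{comp}.

\begin{numba}\label{open}
{\em Openness.} Let $r>0$ be the distance from $C$ to $\K^d\setminus C$.
The set $L:=\{(x,y,t)\in C^{[1]}\colon\|y\|=1\}$ is closed and bounded,
hence compact. Consider $u\in C^\infty(C,\K^d)$ with
\[
\|u\|_C\leq\tfrac r2\qquad\mbox{and}\qquad\|u^{[1]}\|_L\leq\tfrac12.
\]
For distinct $x,z\in C$, let $t$ be a coordinate of $z-x$ of largest
absolute value. Then $z=x+ty$ with $(x,y,t)\in L$, whence
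\[
\|u(z)-u(x)\|\leq\tfrac12|t|=\tfrac12\|z-x\|.
\]
Extend $u$ by zero to a smooth map on~$\K^d$. By the choice of~$r$, the
extension still has Lipschitz constant at most~$\frac12$.
Lemma~\ref{fix}, applied to $f(p,x):=p-u(x)$, shows that $\id+u$ is a
diffeomorphism of~$\K^d$, with inverse~$\phi_f$. It fixes all points
outside~$C$ and so restricts to a diffeomorphism of~$C$.

Thus $\Diff(C)$ is a neighbourhood of~$\id_C$. For $\gamma\in\Diff(C)$, the
map $\eta\mapsto\eta\circ\gamma$ is a homeomorphism of $C^\infty(C,\K^d)$
preserving $\Diff(C)$. Hence $\Diff(C)$ is open.
\end{numba}

\begin{numba}
{\em Continuity of $\iota$.} Let $\gamma_\alpha\to\id_C$ in $\Diff(C)$. Fix
$k$ and a non-empty compact open set $D\subseteq C^{[k]}$. By
Lemma~\ref{cts}\,(a), the maps $h_\alpha:=(\T^k\gamma_\alpha)|_D$ converge
to $\id_D$ in the $C^\infty$-topology. Applying {\bf\ref{open}} to $D$ in
place of~$C$, we see that $h_\alpha(D)=D$ eventually. Since
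$\T^k(\gamma_\alpha^{-1})\circ h_\alpha=\id_D$ by~(\ref{chain}), we then have
\[
\|\T^k(\gamma_\alpha^{-1})-\id\|_D
=\|(\T^k(\gamma_\alpha^{-1})-\id)\circ h_\alpha\|_D
=\|\id-h_\alpha\|_D\;\longrightarrow\;0.
\]
Every compact subset of $C^{[k]}$ lies in such a set~$D$. So
$\gamma_\alpha^{-1}\to\id_C$, by Lemma~\ref{cts}\,(a). If now
$\gamma_\alpha\to\gamma$ for any $\gamma\in\Diff(C)$, then
$\gamma_\alpha^{-1}=\gamma^{-1}\circ(\gamma_\alpha\circ\gamma^{-1})^{-1}
\to\gamma^{-1}$.
\end{numba}

\begin{numba}
{\em Smoothness of $\iota$.} Let $(\gamma,\eta,t)\in\Diff(C)^{[1]}$ and
$\delta:=\iota(\gamma+t\eta)$. The equation $(\gamma+t\eta)\circ\delta=\id_C$
can be written as
\[
\id_C-\,t\,\eta\circ\delta=\gamma\circ\delta.
\]
Hence the function $(\id_C,-\eta\circ\delta,t)$ takes its values in
$C^{[1]}$, and $\delta=\gamma^{-1}\circ(\id_C-\,t\,\eta\circ\delta)$.
For $t\neq0$, this gives
\[
\tfrac1t\big(\iota(\gamma+t\eta)-\iota(\gamma)\big)
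=\iota(\gamma)^{[1]}\circ\big(\id_C,\,-\eta\circ\iota(\gamma+t\eta),\,t\big).
\]
The right-hand side is defined on all of $\Diff(C)^{[1]}$. If $\iota$
is~$C^k$, then so is the right-hand side, by Proposition~\ref{comp}, and
thus $\iota$ is~$C^{k+1}$. By induction, $\iota$ is smooth.
\end{numba}
\end{proof}

\section{Direct sums of smooth maps}
A direct sum $E=\bigoplus_{i\in I}E_i$ of topological vector spaces carries
the {\em box topology}. This is the vector topology for which the boxes
$\bigoplus_iU_i:=E\cap\prod_iU_i$, with $U_i\subseteq E_i$ open, form a
basis. It does not change if the summands are grouped into finite products,
and $E\times E=\bigoplus_i(E_i\times E_i)$. The set $I$ may be uncountable.

\begin{la}\label{sum}
For $i\in I$, let $f_i\colon U_i\to F_i$ be a smooth map from an open
zero-neighbourhood $U_i\subseteq E_i$ to a topological vector space, with
$f_i(0)=0$. Then $\bigoplus_if_i\colon\bigoplus_iU_i\to\bigoplus_iF_i$ is
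smooth.
\end{la}
\begin{proof}
We allow a common variable $s\in\K^n$; the lemma is the case $n=0$. Let
$\Omega_i\subseteq E_i\times\K^n$ be open sets containing
$\{0\}\times\K^n$, and $f_i\colon\Omega_i\to F_i$ be smooth maps vanishing
on $\{0\}\times\K^n$. Consider
\begin{equation}\label{type}
f(x,s):=(f_i(x_i,s))_{i\in I}
\end{equation}
on any open set $\Omega\subseteq E\times\K^n$ on which all entries are
defined.

Such a map is continuous. Indeed, let $(x,s)\in\Omega$ and
$\bigoplus_iW_i$ be a box containing $f(x,s)$. For the finitely many $i$
with $x_i\neq0$, there are open neighbourhoods $V_i$ of $x_i$ and a common
compact neighbourhood $S$ of~$s$ such that
\begin{equation}\label{tube}
V_i\times S\subseteq f_i^{-1}(W_i).
\end{equation}
For each other~$i$, the open set $f_i^{-1}(W_i)$ contains the compact set
$\{0\}\times S$, so that (\ref{tube}) holds for some open
zero-neighbourhood~$V_i$. Thus $f$ maps
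$\Omega\cap((\bigoplus_iV_i)\times S)$ into $\bigoplus_iW_i$.

The difference quotient of $f$ extends to the map
\[
((x,s),(y,s'),t)\mapsto\big(f_i^{[1]}((x_i,s),(y_i,s'),t)\big)_{i\in I}
\]
on $\Omega^{[1]}$. This is again of the form~(\ref{type}), with
$E_i\times E_i$ and $\K^{2n+1}$ in place of $E_i$ and~$\K^n$, because
$f_i^{[1]}$ is defined and zero whenever $x_i=y_i=0$. Hence, if all maps of
the form (\ref{type}) are $C^k$, then they are all~$C^{k+1}$.
\end{proof}

\section{The diffeomorphism group of a paracompact manifold}\label{secM}
Let $M$ be a paracompact smooth manifold of dimension~$d$. If $d=0$, the
Main Theorem holds with $\Diff(M)$ discrete. We therefore assume $d\geq1$.

\begin{numba}\label{part}
A {\em cell\/} is a non-empty compact open set $A\subseteq M$ which is the
domain of a chart~$\kappa_A$. A {\em partition\/} will mean a partition of
$M$ into cells. Two partitions $\cP$ and $\cQ$ have the common refinement
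$\cP\wedge\cQ$, consisting of the non-empty intersections of their members.

Partitions exist. In fact, a paracompact, locally compact space is a
disjoint union of open $\sigma$-compact subsets \cite[Thm.\,5.1.27]{Eng}.
Write each of these as a union of cells $A_1,A_2,\ldots$, and take the
non-empty sets $A_n\setminus(A_1\cup\cdots\cup A_{n-1})$. There are even
partitions into balls, since a compact open subset of $\K^d$ is a finite
union of cosets of $a\bO^d$ for small $a\neq0$.
\end{numba}

\begin{numba}\label{model}
Let us identify the modeling space, as defined in
\cite[Defs.\,F.7, F.17]{Glo}. For open $A\subseteq M$, the space
$C^\infty(A,TA)$ has the initial topology with respect to all local
representatives
$X\mapsto\mathrm{pr}_2\circ\psi\circ X\circ\varphi^{-1}\in C^\infty(V,\K^d)$.
Here $\varphi$ is a chart of~$A$ with image~$V$, and $\psi$ trivializes $TA$
over its domain. The topology of $C^\infty_c(M,TM)$ is induced by the
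restriction map into $\bigoplus_{A\in\cP}C^\infty(A,TA)$, where $\cP$ may be
any locally finite cover by relatively compact open sets.

Take for $\cP$ a partition. Then the restriction map is bijective. Let $u$
represent a vector field $X$ on a cell $A$ with respect to $\kappa_A$
and~$T\kappa_A$. Any other representative has the form
$b\circ(\id_V,u\circ\kappa_A\circ\varphi^{-1})$, with a smooth map
$b\colon V\times\K^d\to\K^d$ independent of~$X$. It depends continuously
on~$u$, by Lemma~\ref{cts}\,(b). Hence
\[
C^\infty_c(M,TM)\;\cong\;E_\cP:=\bigoplus_{A\in\cP}C^\infty(\kappa_A(A),\K^d).
\]
\end{numba}

\begin{numba}
For a cell $A$, Proposition~\ref{cell} makes $\Diff(A)$ a Lie group with the
global chart
\[
\Phi_A(\gamma):=\kappa_A\circ\gamma\circ\kappa_A^{-1}-\id,
\]
whose image is an open zero-neighbourhood in $C^\infty(\kappa_A(A),\K^d)$.
This structure is independent of~$\kappa_A$, because conjugation by a change
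of charts is smooth (Proposition~\ref{comp}). For a partition~$\cP$, we
regard
\[
G_\cP:={\textstyle\prod^*_{A\in\cP}}\Diff(A)
\]
as a subgroup of $\Diff(M)$. The map $\Phi_\cP:=\bigoplus_{A\in\cP}\Phi_A$
is a bijection from $G_\cP$ onto a box in~$E_\cP$. We use it as a global
chart of~$G_\cP$.
\end{numba}

\begin{la}\label{GP}
Let $\cP$ be a partition.
\begin{itemize}
\item[\rm(a)] $G_\cP$ is a Lie group. Its structure is that of the weak
direct product, and does not depend on the charts~$\kappa_A$.
\item[\rm(b)] If a partition $\cQ$ refines~$\cP$, then $G_\cQ$ is an open
subgroup and open submanifold of~$G_\cP$.
\item[\rm(c)] For $\theta\in\Diff(M)$, the map
$c_\theta(\gamma):=\theta\gamma\theta^{-1}$ is an isomorphism of Lie groups
$G_\cP\to G_{\theta\cP}$, where $\theta\cP:=\{\theta(A)\colon A\in\cP\}$.
\end{itemize}
\end{la}
\begin{proof}
(a) In the chart $\Phi_\cP$, multiplication and inversion are direct sums
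of smooth maps taking $0$ to~$0$. They are smooth by Lemma~\ref{sum}. If
$\Psi_A$ are any charts of the groups $\Diff(A)$ with $\Psi_A(\id_A)=0$, the
same lemma shows that $\bigoplus_A(\Psi_A\circ\Phi_A^{-1})$ is a
diffeomorphism between boxes. So $\bigoplus_A\Psi_A$ is a chart of $G_\cP$
as well. This suffices, since a Lie group structure is determined by one
chart around the identity.

(b) Each $A\in\cP$ is compact and hence a finite union of members of~$\cQ$.
On these we use the restrictions of $\kappa_A$ as charts. By
Lemma~\ref{cts}\,(c), restriction identifies $E_\cP$ with $E_\cQ$ as a
topological vector space. Then $\Phi_\cQ$ is the restriction of $\Phi_\cP$
to~$G_\cQ$, and its image is open.

(c) Use the chart $\kappa_A\circ\theta^{-1}$ on $\theta(A)$. Then
$\Phi_{\theta\cP}\circ c_\theta=\Phi_\cP$.
\end{proof}

\noindent{\bf Proof of the Main Theorem.}
Fix a partition~$\cP$. Give each coset $G_\cP\theta$ the manifold structure
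which makes $G_\cP\to G_\cP\theta$, $g\mapsto g\theta$ a diffeomorphism. It
does not depend on the representative~$\theta$, because $G_\cP$ is a Lie
group. As the disjoint sum of these cosets, $\Diff(M)$ becomes a manifold
modeled on $E_\cP\cong C^\infty_c(M,TM)$.

For each $\theta\in\Diff(M)$, Lemma~\ref{GP} shows that $c_\theta$ maps the
open subgroup $G_{\cP\wedge\theta^{-1}\cP}$ of $G_\cP$ smoothly onto the
open subgroup $G_{\theta\cP\wedge\cP}$ of~$G_\cP$. Hence, for all
$\theta,\zeta\in\Diff(M)$,
\begin{equation}\label{quot}
(g\theta)(h\zeta)^{-1}=g\;c_{\theta\zeta^{-1}}(h^{-1})\;\theta\zeta^{-1}
\end{equation}
is a smooth function of $(g,h)\in G_\cP\times G_\cP$ near $(\id,\id)$. Thus
$\Diff(M)$ is a Lie group.

For any partition $\cQ$, the subgroup $G_{\cP\wedge\cQ}$ is an open
submanifold of both $G_\cQ$ and $\Diff(M)$. By translation, $G_\cQ$ is an
open submanifold of $\Diff(M)$. This applies in particular to every
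partition into balls. Finally, such a partition exists by {\bf\ref{part}},
and a Lie group structure is determined by its restriction to an open
subgroup. This proves uniqueness.\hspace*{\fill}$\Box$

\appendix
\section{Weak direct products and mapping groups}
Now $\K$ is any non-discrete topological field; {\bf\ref{calc}} applies
unchanged. We construct the Lie groups of
\cite[Props.\,5.1, 7.1, 9.1\,(c)]{Glo}. The modeling spaces need not be
locally convex.

\begin{numba}\label{loc}
We use the local description of Lie groups (cf.\
\cite[Ch.\,III, \S1.9, Prop.\,18]{Bou}). Let $U$ be a subset of a group~$G$,
carrying a smooth manifold structure, and let $V=V^{-1}$ be an open identity
neighbourhood in~$U$ with $VV\subseteq U$. Assume that multiplication
$V\times V\to U$ and inversion $V\to V$ are smooth, and that each inner
automorphism restricts to a smooth $U$-valued map near~$1$. Then $G$ has a
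unique Lie group structure with $V$ as an open submanifold.

Indeed, the parametrizations $V\to Vg$, $v\mapsto vg$ are compatible: if
$v_0g=v_1g'$, the transition map near $v_0$ is $v\mapsto(vv_0^{-1})v_1$.
The group operations are smooth by~(\ref{quot}), and $G$ is Hausdorff
because $V$ is.
\end{numba}

\begin{prop}\label{valued}
Lemma~{\rm\ref{sum}} holds over every valued field~$\K$. Consequently, the
weak direct product of any family of Lie groups over~$\K$ is a Lie group,
with a direct sum of charts around the identity elements as a chart.
\end{prop}
\begin{proof}
We replace compactness by the homogeneity observed in
\cite[La.\,6.8]{Glo}, whose exponents need not be computed. In the proof of
Lemma~\ref{sum}, impose one more condition on each~$f_i$:
\begin{itemize}
\item[(H)] For each $\varepsilon>0$, there are $c\in\K$ with $|c|\leq1$ and
an automorphism $\tau=\alpha\times\beta$ of the topological vector space
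$E_i\times\K^n$ such that $\|\beta\|\leq\varepsilon$,
$\tau(\Omega_i)=\Omega_i$ and $f_i=c\,f_i\circ\tau$.
\end{itemize}
For $n=0$, this holds with $c=1$ and $\tau=\id$. It passes from $f_i$ to
$f_i^{[1]}$, since
\[
f_i^{[1]}(z,z',t)=\tfrac ca\,f_i^{[1]}\big(\tau z,\,a\tau z',\,\tfrac ta\big)
\qquad\mbox{for all $a\in\K^\times$;}
\]
choose first $|a|$ large and then $\|\beta\|$ small. Now take $S$ bounded
instead of compact. It remains to obtain (\ref{tube}) when $x_i=0$. We may
assume that $W_i$ is balanced. Choose an open zero-neighbourhood
$V\times S'\subseteq f_i^{-1}(W_i)$, and then $\tau$ as in (H) with
$\beta(S)\subseteq S'$. The set $V_i:=\alpha^{-1}(V)$
satisfies~(\ref{tube}).

For the last assertion, choose in each group a chart domain $U_i$
around~$1$ and a symmetric open identity neighbourhood $V_i$ with
$V_iV_i\subseteq U_i$. Apply {\bf\ref{loc}} to $\prod^*_iU_i$ and
$\prod^*_iV_i$. In charts taking $1$ to $0$, all maps in question are direct
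sums of smooth maps preserving~$0$.
\end{proof}

\begin{numba}\label{Cr}
Let $\F$ be a non-discrete, locally compact subfield of~$\K$. Let $M$ be a
finite-dimensional $C^r$-manifold over~$\F$, where
$r\in\N_0\cup\{\infty\}$, and $E$ be a topological $\K$-vector space. We
give $C^r(M,E)$ the topology of compact convergence of the maps $f^{[k]}$
for $k\leq r$, formed over~$\F$ in all charts. The proof of
Lemma~\ref{cts}\,(a) applies unchanged. Together with (\ref{chain}), it
shows that composition with a fixed $C^r$-map between open subsets of
topological $\F$-vector spaces, on either side, is continuous.

Convergence in $C^r(M,E)$ can be tested on the members of an open cover
$(U_j)$. To see this, we may assume that $r$ is finite and $M=U$ is open
in~$\F^n$, and argue by induction as in \cite[La.\,4.6]{Glo}. The case $r=0$
is clear. Let $r\geq1$ and $f_\alpha\to0$ in each $C^r(U_j,E)$. Then
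$f_\alpha\to0$ in $C^{r-1}(U,E)$. Hence $f_\alpha^{[1]}\to0$ in the
$C^{r-1}$-topology on the set $\{t\neq0\}$, where it equals
$\frac1t(f_\alpha(x+ty)-f_\alpha(x))$. The same holds on each $U_j^{[1]}$.
These open sets cover $U^{[1]}$, so $f_\alpha^{[1]}\to0$ in
$C^{r-1}(U^{[1]},E)$, as required.
\end{numba}

\begin{numba}\label{three}
We write $C^r_\bullet(M,E)$ for one of the following spaces.
\begin{itemize}
\item[(a)] The subspace $C^r_K(M,E)\subseteq C^r(M,E)$ of maps vanishing off
a compact set~$K$.
\item[(b)] The space $C^0_K(M,E)$ with the uniform topology, where $M$ may
now be any topological space and no field $\F$ is needed.
\item[(c)] For paracompact $M$ and valued $\K$, the space $C^r_c(M,E)$ of
compactly supported maps. It is topologized as the closed subspace of
$\bigoplus_jC^r(Y_j,E)$ consisting of the families which agree on overlaps.
Here $(Y_j)$ is a locally finite cover by relatively compact open sets.
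By {\bf\ref{Cr}}, two such covers both give the same topology as the cover
by their pairwise intersections.
\end{itemize}
For a Lie group $G$, the group $C^r_\bullet(M,G)$ is defined by the same
support conditions, with $1$ in place of~$0$.
\end{numba}

\begin{la}\label{push}
Let $N$ be a smooth $\K$-manifold and $\sigma\colon M\to N$ be~$C^r$. Let
$W\subseteq N\times E$ be an open set containing $\sigma(M)\times\{0\}$, and
$h\colon W\to F$ be a smooth map into a topological $\K$-vector space which
vanishes on $\sigma(M)\times\{0\}$. Then
$\{u\in C^r_\bullet(M,E)\colon(\sigma,u)(M)\subseteq W\}$ is open, and
$h_*(u):=h\circ(\sigma,u)$ is a smooth map from this set to
$C^r_\bullet(M,F)$.
\end{la}
\begin{proof}
At first we drop both conditions involving $\sigma(M)\times\{0\}$. Let
$Y,Z\subseteq M$ be open, with $\overline Y$ compact and contained in~$Z$;
in case~(b), let $Y=Z=K$ instead. Consider
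\begin{equation}\label{piece}
\{u\in C^r(Z,E)\colon(\sigma,u)(\overline Y)\subseteq W\}\to C^r(Y,F),
\qquad u\mapsto h\circ(\sigma,u)|_Y.
\end{equation}
The domain is open, already for the compact-open topology. The map is
continuous: this is clear for $r=0$, and in general {\bf\ref{Cr}} allows us
to check it in charts of $M$ and~$N$. Its difference quotient at
$(u,u_1,t)$ is $h'\circ(\sigma,(u,u_1,t))|_Y$. Here $t$ is read as a
constant function, and $h'$ is the smooth map on
$\{(n,(v,w,t))\colon(n,v),(n,v+tw)\in W\}$ given in charts of~$N$ by
\[
h'(n,(v,w,t)):=h^{[1]}((n,v),(0,w),t).
\]
So the difference quotient extends to a continuous linear map followed by
another map of the form~(\ref{piece}). By induction, all maps of this form
are smooth.

A smooth map with values in a closed vector subspace is smooth as a map into
that subspace, since the extended difference quotients also take their
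values there. In case~(a), choose $Y\supseteq K$ and $Z=M$. Then, in both
(a) and~(b), restriction embeds $C^r_K(M,F)$ as a closed subspace of
$C^r(Y,F)$, and the assertion follows. In case~(c), use the shrinking lemma
to choose covers $(Y_j)$ and $(Z_j)$ as in {\bf\ref{three}}\,(c) with
$\overline{Y_j}\subseteq Z_j$. Then apply Proposition~\ref{valued} to the
direct sum of the corresponding maps~(\ref{piece}).
\end{proof}

\begin{prop}
Let $G$ be a $\K$-Lie group modeled on~$E$. Then $C^r_\bullet(M,G)$ is a
$\K$-Lie group modeled on $C^r_\bullet(M,E)$, with
$\gamma\mapsto\kappa\circ\gamma$ as a chart for a suitable chart $\kappa$ of
$G$ around~$1$.
\end{prop}
\begin{proof}
Let $\kappa$ be a chart with domain $U$ and $\kappa(1)=0$, and let $V$ be a
symmetric open identity neighbourhood with $VV\subseteq U$. We apply
{\bf\ref{loc}} to the sets of $U$-valued and $V$-valued elements of
$C^r_\bullet(M,G)$. In the chart $\gamma\mapsto\kappa\circ\gamma$,
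multiplication and inversion are maps $h_*$ with $N$ a point. Conjugation by
$\sigma\in C^r_\bullet(M,G)$ is the map $h_*$ with $N=G$ and
$h(n,v)=\kappa(n\,\kappa^{-1}(v)\,n^{-1})$, on the open set where this is
defined. All of these are smooth by Lemma~\ref{push}.
\end{proof}

\end{document}
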